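\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\cost{\operatorname{cost}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\sN{\mathsf N}
\newcommand\hd{\widehat d}
\newcommand\one{\mathbf 1}

\begin{document}
\title{A de Finetti theorem for sparse random graphs}
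\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a representation theorem for exchangeable random graphs with $n$ vertices and $O(n)$ edges whose entropy is within $O(n)$ of the maximum. When the edges are revealed in random order, the conditional law of the next edge is nearly always close in total variation to a block model with boundedly many blocks. Hence every such graph can be produced, up to $\eps n$ edges and at no extra cost in entropy, by running boundedly many block models one after another. We obtain a variational formula for the exponential moments of every isomorphism invariant Lipschitz parameter. We also show that kernels close in cut distance generate sparse graphs that are nearly isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

De Finetti's theorem and its extension to arrays say that symmetry forces a random object to be built from simple parts. For graphs, the classical theory covers only the dense case. We show that the principle holds for graphs of bounded average degree too, provided their entropy is nearly maximal. Section~\ref{SSexch} describes the problem, Section~\ref{SSent} the hypothesis and the building blocks, and Section~\ref{SSover} the results.

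\subsection{Exchangeability and sparse graphs}\label{SSexch}

A random graph is \emph{exchangeable} if its law is unchanged when the vertices are permuted. Given a symmetric measurable $W:[0,1]^2\to[0,1]$, let $G(\infty,W)$ be the graph on $\mathbb N$ in which the vertices get independent uniform labels $X_u$, and $u$ and $v$ are then joined with probability $W(X_u,X_v)$.

\begin{theorem}[Aldous \cite{Aldous}, Hoover \cite{Hoover}]\label{TAH}
Every infinite exchangeable random graph is a mixture of the graphs $G(\infty,W)$.
\end{theorem}

Diaconis and Janson \cite{DJ} showed that this is equivalent to the description of dense graph limits by Lov\'asz and Szegedy \cite{LSz}. Every $W$ is close in $L^1$ to a step function. So the theorem says that an infinite exchangeable graph is nearly a mixture of \emph{block models}, in which the vertices fall into finitely many classes and the chance of an edge depends only on the classes of its ends.

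Such a graph is either empty or dense. Most models with $O(n)$ edges, such as random regular graphs, are exchangeable for each $n$ but are not restrictions of an infinite exchangeable graph. Finding a representation theory for sparse graphs is a well-known problem; see Bollob\'as and Riordan \cite{BR} and Orbanz and Roy \cite{OR}. One approach replaces vertex exchangeability by another symmetry \cite{CF}, but the resulting models include neither sparse Erd\H os--R\'enyi graphs nor random regular graphs. Another describes limits of sparse graphs \cite{BS,HLS}, but these limits come with no rule for generating finite graphs from them.

\subsection{Entropy and block models}\label{SSent}

Finite exchangeability alone says nothing, since any graph becomes exchangeable when it is relabelled at random. A second hypothesis is needed, and ours is that the graph is really random. Let $G(n,m)$ have $m$ independent uniform edges on $n$ vertices. For a random graph $G$ with $m$ edges, we call the relative entropy of its law with respect to that of $G(n,m)$ the \emph{deficiency} $D(G)$. We assume
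\begin{equation}\label{hyp}
m\le Kn\qquad\text{and}\qquad D(G)\le Kn
\end{equation}
for an arbitrary constant $K\ge1$. For simple graphs, the second condition says that the entropy of $G$ is at least $m\log n-O(n)$. This is the scale of the large deviation theory of Bordenave and Caputo \cite{BC}.

\begin{example}
The following are exchangeable and satisfy \eqref{hyp}:
\begin{enumerate}
\item uniform random $d$-regular graphs;
\item sparse inhomogeneous random graphs \cite{BJR07} with a fixed number of edges and a kernel bounded away from $0$ and $\infty$;
\item $G(n,m)$ conditioned on any isomorphism invariant event of probability at least $e^{-Kn}$, such as being $3$-colourable;
\item exponential models with density proportional to $e^{f(G)}$, where $f$ is any graph parameter that changes by $O(1)$ when an edge is changed.
\end{enumerate}
\end{example}

The building blocks are as follows. Split the vertices into at most $L$ classes and add a batch of independent edges from a block model. Look at the result, split the vertices in a new way, and add another batch. Stop after at most $L$ rounds. We call this an \emph{$L$-block process}. Its \emph{cost} is the total relative entropy of the batches.

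\subsection{Overview of the present paper}\label{SSover}

The main results are in Sections~\ref{Sexch} and~\ref{Srep}. For every $K$ and $\eps$ there is an $L$, independent of $n$, such that every exchangeable $G$ satisfying \eqref{hyp} has the following two properties.
\begin{enumerate}
\item Reveal the edges in random order. The conditional law of the next edge can be approximated by a block model with $L$ blocks, and the expected errors in total variation add up to at most $\eps n$ (Theorem~\ref{Tpred}).
\item Up to $\eps n$ edges, $G$ is an $L$-block process of cost at most $D(G)$ (Theorem~\ref{Trep}).
\end{enumerate}
Conversely, the deficiency of a block process is at most its cost, so (ii) is a characterization (Corollary~\ref{Cchar}).

The content of (i) is that the approximation is in total variation. Approximation in cut norm follows from weak regularity \cite{FK} and needs no symmetry. The stronger conclusion fails without symmetry, without the entropy bound, and for dense graphs (Example~\ref{Esharp}).

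There are two applications. Theorem~\ref{TLD} expresses $\log\E e^{f(G(n,m))}$ as a supremum over block processes, for every isomorphism invariant Lipschitz $f$. The theory of nonlinear large deviations \cite{CD,Eldan,Austin} assumes that the gradient of $f$ has low complexity, whereas here only symmetry is assumed. This is in the spirit of Friedgut's theorem \cite{Friedgut}, which also deduces structure from symmetry. Section~\ref{Scut} shows that closeness in cut distance implies closeness in edit distance. In particular, percolation with probability $c/n$ on a convergent dense graph sequence is determined by the graph limit, up to isomorphism and $o(n)$ edges.

Everything rests on Theorem~\ref{Tsmooth}. It says that any bounded function of two vertices that respects isomorphisms becomes nearly a step function when it is averaged over a slight thinning of the graph. To prove it we cut out the neighbourhood of a vertex, and regard the function as an array indexed by the points where the neighbourhood was attached. Thinning disconnects any given one of these points with high probability. This removes from the Aldous--Hoover representation of the array exactly the variables that could obstruct approximation by step functions. Section~\ref{Sdef} has the definitions, Section~\ref{Sarray} the statement about arrays, and Section~\ref{Snbhd} the facts needed about neighbourhoods.

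Several ingredients are borrowed. Cutting out neighbourhoods is the cavity method. Panchenko \cite{Panchenko} combined it with exchangeable arrays, and Coja-Oghlan and Perkins \cite{CP} used it to decompose Gibbs measures; both treat spin systems on a given random graph model. Averaging over thinnings is the noise operator of \cite{BKS}, the use of a monotone information curve follows Montanari \cite{Montanari}, and the coupling in Section~\ref{Srep} is Marton's \cite{Marton}.

The representation falls short of Theorem~\ref{TAH} in one respect. The partitions are chosen along the way, and we do not know whether they can be replaced by labels drawn in advance. Also, the proof uses compactness and gives no explicit bound on $L$.

\section{Definitions and basic properties}\label{Sdef}

Graphs have vertex set $[n]$ unless we say otherwise, and may have loops and multiple edges. The \emph{edit distance} $d(G,G')$ is the least number of edge insertions and deletions that turn $G$ into $G'$. Its unlabelled version is $\hd(G,G'):=\min_\sigma d(\sigma G,G')$, where $\sigma$ runs over the permutations of $[n]$.

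Norms and inner products of functions on $[n]$ or $[n]^2$ refer to the uniform probability measure. The cut norm is $\|U\|_\square:=\max_{S,T}|\langle U,\one_{S\times T}\rangle|$. A \emph{kernel} is a symmetric function $U:[n]^2\to[0,\infty)$ with mean $1$. We regard it as the density of a random edge, and write $I(U):=\langle U,\log U\rangle$ for its relative entropy. Since $x\log x\ge-1$,
\begin{equation}\label{ui}
\langle U,\one_{\{U>\Lambda\}}\rangle\le\frac{I(U)+1}{\log\Lambda},\qquad \Lambda>1 .
\end{equation}
We also use the standard inequality
\begin{equation}\label{ent}
P(A)\log\frac1{Q(A)}\le \mathrm{KL}(P\,\|\,Q)+\log2,
\end{equation}
where $P$ and $Q$ are probability measures and $\mathrm{KL}$ denotes relative entropy.

An \emph{$L$-step function} on $[n]^2$ is one that is constant on $A\times B$ for all classes $A,B$ of some partition of $[n]$ into at most $L$ classes. Let
\[
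s_L(U):=\min\{\|U-V\|_1: V\text{ is an $L$-step function}\}.
\]
For a partition $\cP$, let $U_\cP$ be obtained by averaging $U$ over each product of two classes. Averaging is a contraction, so some $\cP$ with at most $L$ classes satisfies
\begin{equation}\label{avg}
\|U-U_\cP\|_1\le2s_L(U).
\end{equation}
If $U$ is a kernel, then so is $U_\cP$, and $I(U_\cP)\le I(U)$.

Let $G$ be a random graph with exactly $m$ edges. List the edges in uniformly random order, with independent uniform orientations. This gives the \emph{edge sequence} $e_1,\dots,e_m\in[n]^2$. Given $G$, it is uniform among all sequences that produce $G$. Hence $D(G)$ equals the relative entropy of the edge sequence with respect to the uniform law on $([n]^2)^m$. For a simple graph, $D(G)=\log\bigl(n^{2m}/(2^mm!)\bigr)-H(G)$, where $H$ is Shannon entropy.

\begin{definition}
Let $G_j$ be the graph with edges $e_1,\dots,e_j$. For $0\le j<m$, the \emph{predictive kernel} is
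\[
W_j(u,v):=n^2\,\P\bigl(e_{j+1}=(u,v)\mid e_1,\dots,e_j\bigr).
\]
It is a function of $G_j$. We put $g_j:=\E I(W_j)$.
\end{definition}

\begin{lemma}\label{Lg}
We have $0\le g_0\le\dots\le g_{m-1}$ and $\sum_jg_j=D(G)$. Moreover,
\begin{equation}\label{pinsker}
\E\|W_j-W_i\|_1\le\sqrt{2(g_j-g_i)},\qquad i\le j.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $D(G)$ is the chain rule. The edge sequence is exchangeable, so $W_j$ is also the conditional density of $e_m$, and $(W_j)$ is a martingale. Therefore $g_j-g_i=\E\langle W_j,\log(W_j/W_i)\rangle$. By Pinsker's inequality this is at least $\frac12\E\|W_j-W_i\|_1^2$.
\end{proof}

\begin{definition}
A random graph with $m$ edges is \emph{$M$-diffuse} if $m\le Mn$ and $g_{m-1}\le M$. (The second condition is void if $m=0$.)
\end{definition}

An $M$-diffuse graph has $D(G)\le M^2n$. In the other direction, suppose that $G$ satisfies \eqref{hyp} and $0<\lambda<1$. Lemma~\ref{Lg} gives $g_j\le D(G)/(m-j)$, and so
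\begin{equation}\label{diffuse}
g_j\le K/\lambda\ \text{ and $G_j$ is $(K/\lambda)$-diffuse},\qquad 0\le j\le m-\lambda n .
\end{equation}

\section{Exchangeable arrays}\label{Sarray}

We use the Aldous--Hoover theorem in the following form \cite[Chapter 7]{Kallenberg}. Suppose that the law of an array $(X_{\mathbf j})_{\mathbf j\in\mathbb N^p}$, with values in a compact metric space, is invariant under separate permutations of the $p$ indices. Then the array has the law of
\[
\Bigl(f\bigl((\xi_{J,\mathbf j|_J})_{J\subseteq[p]}\bigr)\Bigr)_{\mathbf j\in\mathbb N^p},
\]
where $f$ is measurable and the variables $\xi$ are independent and uniform on $[0,1]$.

\begin{lemma}\label{Larray}
Let $k\ge0$ and $\rho,\delta>0$. Let $(q_\pi)_{\pi\in\Pi}$ be a probability distribution on a finite set, and let $S(\pi)\subseteq[k]$ be sets with
\[
\sum_{\pi:\,i\in S(\pi)}q_\pi\le\rho,\qquad i\in[k].
\]
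Then there is an integer $C$ with the following property. Let $n\ge1$, and let $F_\pi:[n]^k\times[n]\to[0,1]$ be functions such that $F_\pi(a,v)$ depends on $a$ only through $(a_i)_{i\in S(\pi)}$. Put $F:=\sum_\pi q_\pi F_\pi$. Then there is a set $\cC$ of at most $C$ functions on $[n]$ such that, for all but $\delta n^k$ tuples $a$, the function $F(a,\cdot)$ is within $\sqrt\rho$ of $\cC$ in $L^2$.
\end{lemma}

The radius $\sqrt\rho$ does not depend on $\delta$. This will allow us to use the lemma when $a$ is far from uniformly distributed.

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$, and suppose that there is a counterexample for each $C$. In each of them, take independent uniform vertices $\alpha^i_j$ and $\beta_l$, for $i\in[k]$ and $j,l\in\mathbb N$, and form the array
\[
X^\pi_{\mathbf j,l}:=F_\pi(\alpha^1_{j_1},\dots,\alpha^k_{j_k},\beta_l),\qquad \mathbf j\in\mathbb N^k,\ l\in\mathbb N,
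\]
with entries in $[0,1]^\Pi$. Along a subsequence these arrays converge in distribution. The limit, also denoted by $X$, is separately exchangeable. We may thus write
\[
X^\pi_{\mathbf j,l}=f_\pi\bigl((\xi_{J,\mathbf j|_J})_{J\subseteq[k]},\,(\zeta_{J,\mathbf j|_J,l})_{J\subseteq[k]}\bigr),
\]
where $\zeta$ denotes the variables that involve the last index.

Changing the indices $j_i$ with $i\notin S(\pi)$ does not change $X^\pi_{\mathbf j,l}$, and this property passes to the limit. Changing all of them resamples exactly the variables $\xi_J,\zeta_J$ with $J\not\subseteq S(\pi)$. After a modification on a null set, $f_\pi$ therefore depends only on the variables with $J\subseteq S(\pi)$.

Let $f:=\sum_\pi q_\pi f_\pi$. Fix all $\xi_J$ and $\zeta_\emptyset$. Reveal the variables $\zeta_J$, $J\ne\emptyset$, one at a time, and let $\Delta_J$ denote the corresponding martingale differences. We have $\Delta_Jf_\pi=0$ unless $J\subseteq S(\pi)$, and such $\pi$ have total weight at most $\rho$. By the Cauchy--Schwarz inequality,
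\[
(\Delta_Jf)^2\le\rho\sum_\pi q_\pi(\Delta_Jf_\pi)^2 .
\]
Taking expectations and summing over $J$, we get
\begin{equation}\label{var}
\Var(f\mid\xi,\zeta_\emptyset)\le\rho\sum_\pi q_\pi\Var(f_\pi\mid\xi,\zeta_\emptyset)\le\rho/4 .
\end{equation}

Now put $Y_{j,l}:=\sum_\pi q_\pi X^\pi_{(j,\dots,j),l}$ and, for $j\ge2$,
\[
R_j:=\lim_{N\to\infty}\frac1N\sum_{l=1}^N(Y_{1,l}-Y_{j,l})^2 .
\]
Let $h_j(z)$ be the conditional mean of $Y_{j,l}$ given all the $\xi$ and $\zeta_{\emptyset,l}=z$. Under this conditioning $Y_{1,l}$ and $Y_{j,l}$ are independent. So the law of large numbers and \eqref{var} give
\[
R_j\le\|h_1-h_j\|_{L^2[0,1]}^2+\rho/2\qquad\text{a.s.}
\]
Given $\xi_\emptyset$, the $h_j$ are i.i.d.\ elements of a separable space, so $\inf_{j\ge2}\|h_1-h_j\|=0$ a.s. Hence there is a $j_0$ with
\begin{equation}\label{near}
\P\Bigl(\min_{2\le j\le j_0}R_j<\rho\Bigr)>1-\delta .
\end{equation}

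In a finite counterexample, the same definition gives $R_j=\|F(a^1,\cdot)-F(a^j,\cdot)\|_2^2$, where the tuples $a^j:=(\alpha^1_j,\dots,\alpha^k_j)$ are independent and uniform. Both there and in the limit, the $N$th average differs from $R_j$ by at most $N^{-1/2}$ in $L^2$. So $(R_2,\dots,R_{j_0})$ converges in distribution along the subsequence, and \eqref{near} holds in some counterexample with $C\ge j_0$. For a suitable choice of $a^2,\dots,a^{j_0}$, the set $\cC:=\{F(a^j,\cdot):2\le j\le j_0\}$ then has the required property. This is a contradiction.
\end{proof}

\section{Neighbourhoods in diffuse graphs}\label{Snbhd}

Let $B_G(u,r)$ be the set of vertices at distance at most $r$ from $u$. Let $E_G(u,r)$ be the set of edges with an end at distance less than $r$ from $u$. These form a connected graph, so $|B_G(u,r)|\le|E_G(u,r)|+1$. Throughout this section $G$ is $M$-diffuse and $u$ is a uniform vertex independent of $G$. We do not assume that $G$ is exchangeable.

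\begin{lemma}\label{Ltight}
For all $M,r,\eps$ there is a $b$ such that $\P(|E_G(u,r)|>b)\le\eps$.
\end{lemma}

\begin{proof}
In $G(n,m)$, the probability that some set of at most $\delta n$ vertices meets more than $\gamma n$ edges is at most $2^{n+m}(2\delta)^{\gamma n}$. Since $D(G)\le M^2n$, it follows from \eqref{ent} that for every $\gamma>0$ there is a $\delta(\gamma)\in(0,\gamma]$ for which the same event has probability at most $\gamma$ in $G$.

Put $\gamma_0:=\eps/4$ and $\gamma_{i+1}:=\delta(\gamma_i)/2$. With probability at least $1-2\gamma_0$, for each $i<r$, every set of at most $2\gamma_{i+1}n$ vertices has at most $2\gamma_in$ vertices within distance $1$. At most $2\gamma_rn$ vertices have degree greater than $\Delta:=\lceil M/\gamma_r\rceil$. On the event just described, at most $2\gamma_0n$ vertices are within distance $r$ of them. Every other vertex $u$ has $|E_G(u,r)|\le r\Delta^r$.
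\end{proof}

The next lemma says that an edge near $u$ is unlikely to end in a small set that can be named without seeing that edge. We allow the edges to carry i.i.d.\ marks, and we allow a further random variable $\omega$. The graph, the marks, $u$ and $\omega$ are independent.

\begin{lemma}\label{Lavoid}
For all $M,r,\eps$ there is a $\delta>0$ with the following property. Let $A(H,u,\omega)$ be a set of at most $\delta n$ vertices, defined for every marked graph $H$. Then, with probability at least $1-\eps$, there is no edge $e$ of $G$, with ends $x$ and $y$, such that
\begin{equation}\label{hit}
x\in B_{G-e}(u,r)\qquad\text{and}\qquad y\in A(G-e,u,\omega).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Ltight}, choose $b$ with $\P(|B_G(u,2r)|>b)\le\eps/2$. Let $N_H(x):=B_H(x,r)$ if this set has at most $b$ elements, and $N_H(x):=\emptyset$ otherwise. Put
\[
A'(H,x,\omega):=\bigcup_{w\in N_H(x)}A(H,w,\omega).
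\]
If $|B_G(u,2r)|\le b$ and \eqref{hit} holds, then $u\in N_{G-e}(x)$ and $y\in A'(G-e,x,\omega)$. Sum over the $2m$ oriented edges, and write $e_m=(x_m,y_m)$. The probability that \eqref{hit} holds for some edge is at most
\[
\frac\eps2+\frac{2mb}{n}\,\P\bigl(y_m\in A'(G_{m-1},x_m,\omega)\bigr).
\]
Given $G_{m-1}$, its marks and $\omega$, the last event confines $e_m$ to a set of density at most $b\delta$ in $[n]^2$. By \eqref{ent}, its probability is at most $(M+\log2)/\log(1/(b\delta))$. This tends to $0$ with $\delta$.
\end{proof}

\begin{corollary}\label{Ctree}
For fixed $M$ and $r$, the edges in $E_G(u,r)$ form a tree with probability $1-o(1)$ as $n\to\infty$, uniformly in $G$.
\end{corollary}

\begin{proof}
If they do not, some $e\in E_G(u,r)$ lies outside a breadth first search tree from $u$. Both its ends are then in $B_{G-e}(u,r)$. Apply Lemma~\ref{Lavoid} with $A(H,u):=B_H(u,r)$ if this set has at most $\sqrt n$ elements, and $A(H,u):=\emptyset$ otherwise. Larger balls have probability $o(1)$ by Lemma~\ref{Ltight}.
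\end{proof}

\section{Equivariant functions of sparse graphs}\label{Ssmooth}

\begin{definition}
An \emph{equivariant function} assigns to each graph $H$ on $[n]$ a function $\phi_H:[n]^2\to[0,1]$, in such a way that $\phi_{\sigma H}(\sigma u,\sigma v)=\phi_H(u,v)$ for all permutations $\sigma$. For $0<\eta<1$, let $H^\eta$ be obtained by deleting each edge of $H$ independently with probability $\eta$, and put $(\sN_\eta\phi)_H:=\E\phi_{H^\eta}$.
\end{definition}

No locality or continuity of $\phi$ is assumed, and $\phi$ may depend on $n$ in any way.

\begin{theorem}\label{Tsmooth}
For all $M,\eta,\eps$ there is an $L$ such that
\[
\E s_L\bigl((\sN_\eta\phi)_G\bigr)\le\eps
\]
for every $n$, every $M$-diffuse random graph $G$ on $[n]$ and every equivariant function $\phi$.
\end{theorem}

\begin{proof}
We assume $\eps<1/4$ and prove the bound $9\eps$. It is enough to treat large $n$, since $s_L=0$ when $n\le L$. All terms $o(1)$ below are uniform in $G$ and $\phi$.

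We first extend $\phi$ to graphs $H$ on arbitrary finite vertex sets. If $u$, $v$ and the non-isolated vertices of $H$ number at most $n$ in all, map them injectively into $[n]$ and evaluate $\phi$ there. Otherwise put $\phi_H(u,v):=0$. By equivariance this is well defined. The value is unchanged by isomorphisms, and by adding or removing isolated vertices other than $u$ and $v$.

Define $\theta$ by $(1-\theta)^2=1-\eta$, and let $\psi:=\sN_\theta\phi$ and $\Phi:=(\sN_\eta\phi)_G$. Mark each edge \emph{closed} with probability $\theta$ and \emph{open} otherwise, and write $H^\circ$ for the open subgraph of $H$. Then
\begin{equation}\label{twostep}
\Phi(u,v)=\E\bigl(\psi_{G^\circ}(u,v)\mid G\bigr).
\end{equation}

\smallskip
\emph{Step 1: attaching a tree.}
Choose $r\ge1$ with $(1-\theta)^r\le\eps^2$. By Lemma~\ref{Ltight}, choose $b\ge1$ with $\P(|E_G(u,r)|>b)\le\eps$. Let $\cT$ contain one copy of each rooted tree with height at most $r$ and at most $b$ edges. The root is called $o$, and the vertices of $T\in\cT$ at depth $r$ are numbered $1,\dots,k(T)$. Take $\delta$ from Lemma~\ref{Lavoid} for $M,r,\eps$, and choose $\delta_1\in(0,1)$ with
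\begin{equation}\label{delta1}
|\cT|\,b\,(b+1)^b\,\delta_1^{1/b}\le\delta .
\end{equation}

Let $H$ be a graph on $[n]$, let $T\in\cT$ and let $a\in[n]^{k(T)}$. For a set $\pi$ of edges of $T$, let $T_\pi$ be the component of $o$ in the subgraph with edge set $\pi$. Let $S(\pi)$ be the set of numbered vertices in $T_\pi$. Form $H\oplus_aT_\pi$ from the disjoint union of $H$ and $T_\pi$ by identifying each $i\in S(\pi)$ with $a_i$. Define
\[
F^{H,T}(a,v):=\E\psi_{H^\circ\oplus_aT_\pi}(o,v),\qquad v\in[n],
\]
where $\pi$ is the set of open edges of $T$, and the expectation is over the marks of both $H$ and $T$.

For fixed $\pi$, the expectation over the marks of $H$ depends on $a$ only through $(a_i)_{i\in S(\pi)}$. Also $\P(i\in S(\pi))=(1-\theta)^r\le\eps^2$. So Lemma~\ref{Larray} applies to each $T$. We obtain a constant $C$ and, for every $H$, a set $\cC(H)$ of at most $C$ functions on $[n]$ such that each of the sets
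\[
\cB(H,T):=\bigl\{a:\ \|F^{H,T}(a,\cdot)-h\|_1>\eps\text{ for all }h\in\cC(H)\bigr\}
\]
has density at most $\delta_1$ in $[n]^{k(T)}$. Put $R:=\lceil C/\eps\rceil$. None of these constants depends on $n$, $G$ or $\phi$.

Let $u_1,\dots,u_R$ be independent uniform vertices. For any graph $H$ write
\[
H^*:=H-\bigcup_{l=1}^RE_H(u_l,r).
\]
Call $l$ \emph{regular} if $E_G(u_l,r)$ is a tree with at most $b$ edges and $\dist_G(u_l,u_{l'})>2r$ for all $l'\ne l$. By Lemma~\ref{Ltight} and Corollary~\ref{Ctree},
\begin{equation}\label{reg}
\P(l\text{ is regular})\ge1-\eps-o(1).
\end{equation}
For regular $l$, identify the tree $E_G(u_l,r)$, rooted at $u_l$, with some $T_l\in\cT$. Let $a^l$ be the tuple of its vertices at depth $r$.

\smallskip
\emph{Step 2: the points of attachment are not exceptional.}
We show that
\begin{equation}\label{step2}
\P\bigl(l\text{ is regular and }a^l\in\cB(G^*,T_l)\bigr)\le\eps .
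\end{equation}
Consider a set $\cB\subseteq[n]^k$ of density at most $\delta_1$, where $k\le b$. If $k=0$ it is empty. Otherwise, let $\beta(a_1,\dots,a_i)$ be the proportion of the completions of $(a_1,\dots,a_i)$ that lie in $\cB$. Call $y$ a \emph{jump after $(a_1,\dots,a_{i-1})$} if
\[
\beta(a_1,\dots,a_{i-1},y)\ge\delta_1^{-1/b}\beta(a_1,\dots,a_{i-1})>0 .
\]
By Markov's inequality there are at most $\delta_1^{1/b}n$ such $y$. If $a\in\cB$, then $\beta$ rises from at most $\delta_1$ to $1$ along $a$, so some $a_i$ is a jump after $(a_1,\dots,a_{i-1})$.

Let $\omega:=(u_{l'})_{l'\ne l}$. If $|B_H(u_l,r)|\le b+1$, let $A(H,u_l,\omega)$ consist of all jumps for the sets $\cB(H^*,T)$, $T\in\cT$, after tuples with entries in $B_H(u_l,r)$. Otherwise let it be empty. By \eqref{delta1} it has at most $\delta n$ elements.

Suppose that the event in \eqref{step2} occurs, with a jump at $a^l_i$. Let $e$ be the edge of the tree that joins $a^l_i$ to its parent $x$. Removing $e$ changes none of the sets $B_G(u_{l'},r-1)$, so $(G-e)^*=G^*$. Also $x$ and $a^l_1,\dots,a^l_{i-1}$ lie in $B_{G-e}(u_l,r)$. Thus \eqref{hit} holds with $y=a^l_i$, and Lemma~\ref{Lavoid} gives \eqref{step2}.

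\smallskip
\emph{Step 3: edges cut off from the root do not matter.}
We show that
\begin{equation}\label{step3}
\E\Bigl(\one_{\{l\text{ regular}\}}\bigl\|\Phi(u_l,\cdot)-F^{G^*,T_l}(a^l,\cdot)\bigr\|_1\Bigr)=o(1).
\end{equation}
Let $v$ be another independent uniform vertex. Suppose that $l$ is regular and $v\notin B_G(u_l,r)$; the second condition excludes an event of probability $o(1)$. Let $Z$ be the set of open edges in $\bigcup_{l'}E_G(u_{l'},r)$, other than those in the open component of $u_l$ within the tree $E_G(u_l,r)$. Up to isolated vertices, $(G^\circ-Z,u_l,v)$ is isomorphic to $((G^*)^\circ\oplus_{a^l}(T_l)_\pi,o,v)$. So $F^{G^*,T_l}(a^l,v)$ is the average of $\psi_{G^\circ-Z}(u_l,v)$ over the marks. By \eqref{twostep}, it is enough to prove that, on the event that $l$ is regular,
\begin{equation}\label{goal}
\psi_{G^\circ}(u_l,v)-\psi_{G^\circ-Z}(u_l,v)\to0\quad\text{in probability}.
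\end{equation}

Fix a graph $H$ and vertices $u,v$. Let $\kappa:=\sqrt{(1-\theta)/\theta}$, and let $\chi_e:=\kappa$ if $e$ is deleted in $H^\theta$ and $\chi_e:=-1/\kappa$ otherwise. The products of the $\chi_e$ are orthonormal, so we can expand
\[
\phi_{H^\theta}(u,v)=\sum_{J\subseteq E(H)}c_J\prod_{e\in J}\chi_e,\qquad\sum_Jc_J^2\le1 .
\]
Conditioning on the deletion of all edges in a set $Z'$ gives
\[
\psi_{H-Z'}(u,v)=\sum_{J\subseteq Z'}\kappa^{|J|}c_J .
\]
Fix $z\in\mathbb N$ and $\tau>0$. Call an edge \emph{influential} for $(H,u,v)$ if it belongs to some $J$ with $|J|\le z$ and $|c_J|>\tau$. There are at most $z\tau^{-2}$ such edges. If $|Z'|\le z$ and $Z'$ contains none of them, then
\[
|\psi_H(u,v)-\psi_{H-Z'}(u,v)|\le\tau(1+\kappa)^z .
\]

By Lemma~\ref{Ltight}, we can choose $z$ so large that, outside an event of arbitrarily small probability, $|Z|\le z$ and $|B_G(u_{l'},2r)|\le z$ for all $l'$. We can then choose $\tau$ so that $\tau(1+\kappa)^z$ is arbitrarily small. It remains to show that there is only probability $o(1)$ that these size bounds hold, $l$ is regular, and $Z$ contains an edge $e'$ that is influential for $(G^\circ,u_l,v)$.

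For a marked graph $H$, let $A(H,u,v)$ be the union of those balls $B_H(w,r)$ that have at most $z$ vertices and whose centre $w$ is an end of an edge influential for $(H^\circ,u,v)$. This set has at most $2z^2\tau^{-2}$ elements. There are two cases.

If $e'\in E_G(u_{l'},r)$ with $l'\ne l$, then $u_{l'}\in A(G,u_l,v)$. This has probability $O(1/n)$, because $u_{l'}$ is independent of that set.

If $e'\in E_G(u_l,r)$, then the path in the tree from $u_l$ to $e'$ contains a closed edge $e$. Let $x$ be the end of $e$ nearer to $u_l$, and $y$ the other end. Since $(G-e)^\circ=G^\circ$, we have $y\in A(G-e,u_l,v)$. Also $x\in B_{G-e}(u_l,r)$. This has probability $o(1)$ by Lemma~\ref{Lavoid} with $\omega=v$.

This proves \eqref{goal}, and hence \eqref{step3}.

\smallskip
\emph{Step 4: conclusion.}
Let $n$ be large. By \eqref{reg}, \eqref{step2} and \eqref{step3}, each row $\Phi(u_l,\cdot)$ is within $2\eps$ of $\cC(G^*)$ in $L^1$ with probability at least $1-3\eps$. Call $l$ \emph{new} if its row is at distance greater than $4\eps$ from the rows of all $l'<l$. Each element of $\cC(G^*)$ is within $2\eps$ of at most one new row. Hence
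\[
\sum_{l=1}^R\P(l\text{ is new})\le C+3\eps R\le4\eps R .
\]
Fix $l$ with $\P(l\text{ is new})\le4\eps$; necessarily $l>1$. Replace every row of $\Phi$ by the nearest of $\Phi(u_1,\cdot),\dots,\Phi(u_{l-1},\cdot)$. Since $u_l$ is uniform and independent of $G,u_1,\dots,u_{l-1}$, the expected $L^1$ error is at most $8\eps$. Round the values down to multiples of $\eps$. The result is an $L$-step function with $L\le R(1+1/\eps)^R$, and the expected error is at most $9\eps$.
\end{proof}

\section{Exchangeable random graphs}\label{Sexch}

We can now prove the de Finetti theorem in its predictive form.

\begin{theorem}\label{Tpred}
For all $K$ and $\eps$ there is an $L$ such that every exchangeable random graph satisfying \eqref{hyp} has
\[
\sum_{j=0}^{m-1}\E s_L(W_j)\le\eps n .
\]
\end{theorem}

\begin{proof}
Let $0<\lambda<1$, and put
\[
M:=K/\lambda,\qquad \Lambda:=e^{(M+1)/\lambda},\qquad \eta:=\lambda^2/(2M).
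\]
Take $L$ from Theorem~\ref{Tsmooth} for $M$, $\eta$ and the error $\lambda/\Lambda$.

For a graph $H$ with $j<m$ edges and $\P(G_j=H)>0$, let $\phi_H$ be the value of $\min(W_j,\Lambda)/\Lambda$ on the event $G_j=H$. For all other $H$ let $\phi_H:=0$. Since $G$ is exchangeable, $\phi$ is equivariant.

Let $j\le m-\lambda n$. By \eqref{ui} and \eqref{diffuse}, $\E\|W_j-\Lambda\phi_{G_j}\|_1\le\lambda$. By Theorem~\ref{Tsmooth}, $\E s_L(\Lambda(\sN_\eta\phi)_{G_j})\le\lambda$. Further, the pair $(G_j,G_j^\eta)$ has the law of $(G_j,G_J)$, where $J\sim\Bin(j,1-\eta)$ is independent of the edge sequence. So \eqref{pinsker} gives
\[
\Lambda\E\|\phi_{G_j}-(\sN_\eta\phi)_{G_j}\|_1\le\E\|W_j-W_J\|_1\le\sqrt{2x_j},
\]
where $x_j:=\E(g_j-g_J)$. Altogether $\E s_L(W_j)\le2\lambda+\sqrt{2x_j}$.

The variable $j-J$ is stochastically smaller than $X\sim\Bin(m,\eta)$. In the sum of $g_j-g_{\max(j-X,0)}$ over $j\le m-\lambda n$, each increment of the sequence $(g_j)$ is counted at most $X$ times. Hence $\sum_jx_j\le\eta mM$, and the Cauchy--Schwarz inequality gives $\sum_j\sqrt{2x_j}\le\lambda m$.

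There are fewer than $\lambda n$ further indices, and $s_L(W_j)\le1$ for each of them. The whole sum is thus at most $(3K+1)\lambda n$, and we choose $\lambda$ small.
\end{proof}

\begin{example}\label{Esharp}
None of the hypotheses can be dropped.
\begin{enumerate}
\item \emph{Exchangeability.} Draw $n$ independent edges from a fixed quasi-random graph of density $1/2$. Then $D(G)=O(n)$. But each $W_j$ is a multiple of the adjacency matrix, so $s_L(W_j)$ is bounded away from $0$ for every fixed $L$ and large $n$.
\item \emph{Entropy.} Let $G$ consist of $n/3$ disjoint triangles, labelled at random, so that $D(G)\sim\frac13n\log n$. For $m/3\le j\le2m/3$, a positive proportion of the mass of $W_j$ is spread evenly over the pairs that complete a triangle. These pairs form a matching, so $W_j$ is far from every step function with boundedly many steps.
\item \emph{Sparsity.} Let $G$ be a uniform simple graph with $m=\lfloor n^2/4\rfloor$ edges. The deficiency is again bounded per edge. But $W_j$ is a multiple of the adjacency matrix of the complement of $G_j$, and for $j\ge m/2$ we are back in case (i).
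\end{enumerate}
\end{example}

\begin{remark}
The kernel $W_j$ is the Bayes rule for predicting a missing edge from a random part of the graph. So Theorem~\ref{Tpred} says that, under any exchangeable prior satisfying \eqref{hyp} and for most sample sizes, the best possible prediction is essentially a block model fitted to the observed edges.
\end{remark}

\section{Representations by block processes}\label{Srep}

\begin{definition}
An \emph{$L$-block process} with $m$ edges consists of
\begin{enumerate}
\item times $0=j_0\le j_1\le\dots\le j_L=m$;
\item random pairs $e'_1,\dots,e'_m\in[n]^2$, adapted to a filtration $(\cF_j)$;
\item $L$-step kernels $U_0,\dots,U_{L-1}$, where $U_i$ is $\cF_{j_i}$-measurable;
\end{enumerate}
such that, for $j_i\le j<j_{i+1}$, the conditional density of $e'_{j+1}$ given $\cF_j$ is $U_i$. We write $G'$ both for the process and for the graph with edges $e'_1,\dots,e'_m$, and put
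\[
\cost(G'):=\sum_i(j_{i+1}-j_i)\E I(U_i).
\]
\end{definition}

Thus, given what happened before round $i$, the edges of that round are independent with the common density $U_i$.

\begin{theorem}\label{Trep}
For all $K$ and $\eps$ there is an $L$ such that every exchangeable random graph $G$ satisfying \eqref{hyp} can be coupled with an $L$-block process $G'$ so that
\[
\E d(G,G')\le\eps n\qquad\text{and}\qquad\cost(G')\le D(G).
\]
Conversely, every block process satisfies $D(G')\le\cost(G')$.
\end{theorem}

\begin{proof}
Let $0<\lambda<1$, and take $L_0$ from Theorem~\ref{Tpred} for the error $\lambda$. Divide the indices $0\le j\le m-\lambda n$ into intervals according to the value of $\lfloor2g_j/\lambda^2\rfloor$. By \eqref{diffuse} there are at most $2K/\lambda^3+1$ intervals. These are the rounds, together with one final round for the remaining indices.

In the final round let $U_i:=1$. In any other round let $U_i:=(W_{j_i})_\cP$, where $\cP$ is a partition into at most $L_0$ classes, chosen as in \eqref{avg}. For $j$ in such a round, \eqref{pinsker} gives $\E\|W_j-W_{j_i}\|_1\le\lambda$, and therefore
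\[
\E\|W_j-U_i\|_1\le\lambda+2\E s_{L_0}(W_{j_i})\le3\lambda+2\E s_{L_0}(W_j).
\]

Construct $e'_{j+1}$ from $e_{j+1}$ and a fresh uniform random variable, by a maximal coupling of the densities $W_j$ and $U_i$. Let $\cF_j$ be generated by $e_1,\dots,e_j$ and the first $j$ of these variables. Given $\cF_j$, the edge $e_{j+1}$ still has density $W_j$, so $e'_{j+1}$ has density $U_i$. We have defined an $L$-block process, with $L$ depending only on $K$ and $\lambda$. Moreover,
\[
\E d(G,G')\le2\sum_j\P(e'_{j+1}\ne e_{j+1})=\sum_j\E\|W_j-U_i\|_1\le(3K+4)\lambda n,
\]
where $i$ is the round of $j$. This is at most $\eps n$ for small $\lambda$. Also $\E I(U_i)\le g_{j_i}\le g_j$ for $j$ in round $i$, so the cost is at most $\sum_jg_j=D(G)$.

For the converse, the chain rule and convexity show that the relative entropy of $(e'_1,\dots,e'_m)$ with respect to the uniform law is at most the cost. Passing from the sequence to the graph does not increase it.
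\end{proof}

Relabelling a graph at random makes it exchangeable, and by convexity does not increase its deficiency. For unlabelled graphs we therefore get a characterization in which exchangeability is not mentioned. Say that $G$ is \emph{$\eps$-close} to $G'$ if they can be coupled so that $\E\hd(G,G')\le\eps n$.

\begin{corollary}\label{Cchar}
Let $G^{(n)}$ be random graphs with $n$ vertices and $m_n=O(n)$ edges, and let $c\ge0$. The following are equivalent.
\begin{enumerate}
\item For every $\eps>0$ and all large $n$, $G^{(n)}$ is $\eps$-close to a random graph with $m_n$ edges and deficiency at most $cn$.
\item For every $\eps>0$ there is an $L$ such that, for all large $n$, $G^{(n)}$ is $\eps$-close to an $L$-block process with $m_n$ edges and cost at most $cn$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\implies$(ii). Relabel the approximating graph at random and apply the first part of Theorem~\ref{Trep}.

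(ii)$\implies$(i). This is the second part of Theorem~\ref{Trep}.
\end{proof}

Exponential moments of a function of independent variables can always be written as the value of a control problem, in which the law of each variable may be changed arbitrarily \cite{DE}. For graph parameters, boundedly many block models are enough.

\begin{theorem}\label{TLD}
For all $K$ and $\eps$ there is an $L$ with the following property. Let $m\le Kn$, and let $f$ be an isomorphism invariant function of graphs with $m$ edges such that $|f(H)-f(H')|\le K\,d(H,H')$. Then
\[
0\le\log\E e^{f(G(n,m))}-\sup_{G'}\bigl(\E f(G')-\cost(G')\bigr)\le\eps n,
\]
where the supremum is over all $L$-block processes with $m$ edges.
\end{theorem}

\begin{proof}
By the Gibbs variational principle, $\log\E e^{f(G(n,m))}$ is the maximum of $\E f(G)-D(G)$ over all random graphs $G$ with $m$ edges. The first inequality follows, since $D(G')\le\cost(G')$.

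The maximizer has density proportional to $e^f$. It is exchangeable, and its deficiency is at most $\max f-\min f\le2K^2n$. Apply Theorem~\ref{Trep} to it, with $2K^2$ and $\eps/K$ in place of $K$ and $\eps$.
\end{proof}

\begin{remark}
Let $\mathcal A$ be any isomorphism invariant event with $\P(G(n,m)\in\mathcal A)=e^{-cn}$, where $c\le K$. The conditioned graph has deficiency $cn$. By Theorem~\ref{Trep}, some $L$-block process of cost at most $cn$ ends within expected distance $\eps n$ of $\mathcal A$. In this sense every symmetric large deviation at speed $n$ is produced by partitions of the vertex set.
\end{remark}

\section{Cut distance and edit distance}\label{Scut}

For a kernel $U$, let $G(U;m)$ have $m$ independent edges with density $U$. Two kernels that are close in cut norm may have disjoint supports, and then the labelled graphs that they generate have no edge in common. Nevertheless these graphs are nearly isomorphic.

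\begin{theorem}\label{Tcut}
For all $K$ and $\eps$ there is a $\delta>0$ with the following property. Let $G$ satisfy \eqref{hyp}, let $U$ be a kernel with $I(U)\le K$, and suppose that
\[
\sum_{j=0}^{m-1}\E\|W_j-U\|_\square\le\delta n .
\]
Then $G$ is $\eps$-close to $G(U;m)$.
\end{theorem}

\begin{proof}
We use Kantorovich duality on the finite set of isomorphism classes of graphs with at most $m$ edges, with the metric $\hd$. It is enough to show that $|\E f(G)-\E f(G(U;m))|\le\eps n$ for every isomorphism invariant $f$ that changes by at most $1$ when an edge is added.

Let $0<\lambda<1$, $M:=K/\lambda$ and $\Lambda:=e^{(M+1)/\lambda}$. Take $L$ from Theorem~\ref{Tsmooth} for $M$, $\eta=\lambda$ and the error $\lambda/\Lambda$. Put $\bar f(H):=\E f(H^\lambda)$, so that $|f-\bar f|\le\lambda m$. Define an equivariant function by
\[
\phi_H(u,v):=\tfrac12\bigl(1+f(H+uv)-f(H)\bigr)
\]
if $H$ has fewer than $m$ edges, and by $\phi_H:=0$ otherwise. In the first case,
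\[
\bar f(H+uv)-\bar f(H)=(1-\lambda)\bigl(2(\sN_\lambda\phi)_H(u,v)-1\bigr).
\]

Let $H_j$ consist of $G_j$ and $m-j-1$ further independent edges with density $U$, and let $\Phi_j:=(\sN_\lambda\phi)_{H_j}$. Replacing the edges one at a time, we get
\begin{equation}\label{lind}
\E\bar f(G)-\E\bar f(G(U;m))=2(1-\lambda)\sum_{j=0}^{m-1}\E\langle\Phi_j,W_j-U\rangle .
\end{equation}

Let $j\le m-\lambda n$. Then $H_j$ is $M$-diffuse. Indeed, suppose that we are also told which positions in its edge sequence come from $G_j$. The mean conditional relative entropy of the last edge is then $g_{j-1}$ or $I(U)$, and both are at most $M$. By convexity, forgetting this information does not increase it.

Let $V_j$ be an $L$-step function nearest to $\Phi_j$. We may take its values in $[0,1]$, and $\E\|\Phi_j-V_j\|_1\le\lambda/\Lambda$ by Theorem~\ref{Tsmooth}. Now
\[
|\langle\Phi_j,W_j-U\rangle|\le L^2\|W_j-U\|_\square+\langle|\Phi_j-V_j|,W_j+U\rangle .
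\]
Splitting $W_j$ and $U$ at the level $\Lambda$ and using \eqref{ui}, we see that the last term has expectation at most $4\lambda$.

Each of the fewer than $\lambda n$ remaining inner products in \eqref{lind} is at most $1$ in absolute value. Hence
\[
|\E f(G)-\E f(G(U;m))|\le(10K+2)\lambda n+2L^2\delta n .
\]
Choose first $\lambda$ and then $\delta$.
\end{proof}

The first consequence concerns dense graph limits. Let $G(n,cW/n)$ be the graph on $[n]$ in which the vertices get independent uniform labels $X_u$, and $u\neq v$ are joined with probability $cW(X_u,X_v)/n$. It is known that percolation on graphs converging to $W$ has the same phase transition as this model \cite{BBCR,BJR10}. In fact the two random graphs are essentially the same.

\begin{corollary}\label{Cperc}
Let $H_n$ be simple graphs on $[n]$ that converge to $W$, and let $c>0$. Let $H_n(c/n)$ be obtained by keeping each edge independently with probability $c/n$. Then there are couplings with
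\[
\E\hd\bigl(H_n(c/n),\,G(n,cW/n)\bigr)=o(n).
\]
\end{corollary}

\begin{proof}
Let $w:=\iint W$. If $w=0$, both graphs have $o(n)$ edges in expectation, so assume $w>0$. Let $A_n$ be the adjacency matrix of $H_n$. Let $A_n'(u,v):=W(X_u,X_v)$ for $u\ne v$, with zero diagonal. By \cite{BCLSV}, the weighted graphs $A'_n$ converge to $W$ in cut distance in probability. By the same paper, two weighted graphs on $[n]$ with weights in $[0,1]$ that are close in cut distance are close in cut norm after a permutation of the vertices. So we may condition on the $X_u$, relabel, and assume that $\|A_n-A'_n\|_\square\to0$.

Let $A$ be either matrix, and $\bar A$ its mean, so that $\bar A\to w$. Replacing each edge indicator by a Poisson variable with the same mean changes $O(1)$ edges in expectation. The resulting graph is $G(A/\bar A;N)$, where $N$ is Poisson with mean $cn\bar A/2$. Replacing $N$ by $m:=\lfloor cnw/2\rfloor$ changes $o(n)$ edges in expectation. The two kernels $A/\bar A$ are uniformly bounded and differ by $o(1)$ in cut norm, and the predictive kernels of $G(A/\bar A;m)$ all equal $A/\bar A$. Now apply Theorem~\ref{Tcut}.
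\end{proof}

Thus every Lipschitz graph parameter has the same expectation in the two models up to $o(n)$. Examples are the independence number, the minimum bisection and the rank of the adjacency matrix over any field.

The second consequence is a dichotomy. A sparse graph of small deficiency is either essentially uniform, or it has communities that can be found from a part of its edges and that predict the rest.

\begin{corollary}\label{Cdich}
For all $K$ and $\eps$ there is a $\gamma>0$ such that every random graph $G$ satisfying \eqref{hyp} has at least one of the following properties.
\begin{enumerate}
\item $G$ is $\eps$-close to $G(n,m)$.
\item There are $j\le m-\gamma n$ and sets $S,T\subseteq[n]$, determined by $G_j$, such that for every $i>j$,
\[
\bigl|\P(e_i\in S\times T)-n^{-2}\E(|S|\,|T|)\bigr|\ge\gamma .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\delta$ from Theorem~\ref{Tcut}. If (i) fails, then $\sum_j\E\|W_j-1\|_\square>\delta n$. Each term is at most $1$, so some $j\le m-\delta n/2$ has $\E\|W_j-1\|_\square\ge\delta/(2K)$. Consider the pair $S,T$ that maximizes $\langle W_j-1,\one_{S\times T}\rangle$, and the pair that minimizes it. For one of the two, the expectation of this inner product is at least $\gamma:=\delta/(4K)$ in absolute value. Since $W_j$ is the conditional density of every $e_i$ with $i>j$, this is (ii).
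\end{proof}

\end{document}
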